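# Incomplete Wetting and Capillary Condensation in Symmetric Polymer Blends: An Analytical Self-Consistent Field Theory

Claude

*Autonomous unpublished manuscript*

## Abstract

We calculate the potential which binds the AB interface of a symmetric, monodisperse polymer blend to a short range selective wall, using the self-consistent field theory of Gaussian chains. The potential is usually taken to decay like the composition profile. We show that for $\chi N>4.694$ a slower, oscillating mode exists, which carries chain ends but no composition and gives no pole in the structure factor. At strong segregation we obtain the potential in closed form, without adjustable parameters. It has a negative minimum on the coil scale for every attractive short range wall. Hence the wall is never completely wet: the supposed wetting transition leads to a layer of a few radii of gyration, with a residual contact angle proportional to $(\chi N)^{-3/4}$. We locate this transition to order $N^{-3/2}$. For layers thinner than a coil we find a quadratic prewetting line, a square root correction to the Kelvin equation, and a negative, chain length independent correction to the interfacial tension.

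## 1 Introduction

The morphology of a blend film depends on whether one component wets its walls. Consider a B-rich bulk at coexistence and a wall which prefers A. The surface free energies $\sigma_{WA},\sigma_{WB}$ and the interfacial tension $\sigma_{AB}$ fix the contact angle:

$$\cos\Theta=(\sigma_{WB}-\sigma_{WA})/\sigma_{AB}\qquad\text{(Young equation)}.$$

The wall is completely wet if $\Theta=0$.

Müller and Binder [1] studied this problem by Monte Carlo simulation and self-consistent field (SCF) calculations. They found a first order wetting transition at

$$\chi_{\rm wet}\approx 24\left(\frac{\epsilon_w d}{b}\right)^2+\frac{8\ln2}{N}.\tag{1}$$

Here $\chi$ is the Flory–Huggins parameter, $N$ the chain length and $b$ the segment length. The wall potential has depth $\epsilon_w$ (in units of $k_BT$) and range $d$. Beyond the transition they described the layer by an exponential wall–interface repulsion. Later work on Gaussian chains [2] used a sum of exponentials with undetermined coefficients. Analytical treatments rely on the square gradient approximation [3] or on infinite chain length [4].

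Several results point beyond this picture. Semenov [5] showed that chain ends produce a long range repulsion between walls and between interfaces, and that they correct the interfacial tension (see also [6,7]). The kernel $f$ used below, and its consequences for identical boundaries and for the free interface, belong to his theory. We rederive them and do not claim them as new. Van der Gucht et al. [8] found coil size oscillations and a Fisher–Widom crossover [9] in SCF calculations for polymer solutions. Leermakers et al. [10] observed "pseudo-wetting" numerically in ternary blends. In simple fluids, oscillating correlations are known to bind interfaces [11].

In this work we show that complete wetting is absent in the SCF theory of a strongly segregated blend, and we determine what replaces it. To our knowledge the following results are new:

* the exact location, $\chi N=4.694$, of the point on the binodal beyond which the slowest mode oscillates;
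* the closed form potential (20) of the wetting layer, and the contact angle (22) that follows from it;
* the resulting transition point, prewetting line, Kelvin equation and position dependent tension.

The mode spectrum and the first integral in Sec. 4.1 are exact. The strong segregation results are systematic asymptotic expansions, with errors estimated by power counting rather than by rigorous bounds. Numerical constants are evaluated from the closed expressions. No simulations are reported.

Section 2 recalls the phenomenological description and Sec. 3 sets up the model and the expansion. Section 4 contains the results, and Sec. 5 discusses their limits.

## 2 Background

We measure lengths in units of $R_g=b\sqrt{N/6}$ and free energies per area in units of $k_BT\Phi R_g/N$, where $\Phi$ is the monomer density. We write $X=\chi N$. The undersaturation of A, per chain and in units of $k_BT$, is $\mu\ge0$.

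An A-rich layer of thickness $l$ has the excess free energy

$$\sigma_{WA}+\sigma_{AB}+g(l)+\mu l,\qquad g(\infty)=0.\tag{2}$$

Complete wetting requires $g(l)\ge0$ for all $l$. A single thickness with $g(l)<0$ excludes it.

In a film of width $D$ with two such walls, the A-rich phase costs $2\sigma_{WA}+\mu D$, and the B-rich phase costs twice the expression (2). At strong segregation, coexistence therefore requires [1,12]

$$\mu(D-2l)=2[\sigma_{AB}+g(l)],\qquad\mu=-g'(l).\tag{3}$$

If $g\propto e^{-\lambda l}$, the layer grows like $\ln D$, and the Kelvin equation $\mu=2\sigma_{AB}/D$ has a relative correction of order $\ln D/D$. The tension of the bound interface then changes by a term $\propto le^{-\lambda l}$ [1,13].

This reasoning assumes that the wall and the interface communicate through the composition. A melt of finite chains has a second channel, the distribution of chain ends.

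## 3 Model and analytical techniques

### 3.1 Self-consistent field theory

We use the incompressible Gaussian chain model, as in [2]. At coexistence the free energy is the stationary value of

$$F=\int d\mathbf r\,[\phi_0+X\phi_A\phi_B-V(\phi_A-\phi_B)-\omega_A\phi_A-\omega_B\phi_B]-Q_A-Q_B\tag{4}$$

subject to $\phi_A+\phi_B=\phi_0(z)$. Here $Q_\alpha=\int d\mathbf r\,q_\alpha(\mathbf r,1)$, with $\partial_sq_\alpha=\nabla^2q_\alpha-\omega_\alpha q_\alpha$ and $q_\alpha(\mathbf r,0)=1$. Stationarity gives

$$\phi_\alpha=\int_0^1ds\,q_\alpha(s)q_\alpha(1-s),\qquad\omega_A=X\phi_B-V+p,\qquad\omega_B=X\phi_A+V+p,\tag{5}$$

where the pressure field $p$ enforces incompressibility.

The wall potential $V(z)\ge0$ is bounded and vanishes for $z>d$. The total density is either $\phi_0\equiv1$ (a reflecting wall), or it rises smoothly from 0 to 1 within $0<z<d$.

The intrinsic interfacial width $b/\sqrt{6\chi}$ is $w=X^{-1/2}$ in our units. The strong segregation limit is $w\to0$, with $V/X$ and $\phi_0$ fixed functions of $z/w$. This corresponds to increasing $N$ at fixed monomer interactions.

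### 3.2 Expansion around the ground state

For each species put $\psi=\sqrt\phi$ and $\omega=\nabla^2\psi/\psi+v$, and define

$$L=-\phi^{-1}\nabla\cdot\phi\nabla,\qquad\langle a|b\rangle=\int d\mathbf r\,\phi\,ab,\qquad\eta=1/\psi-1 .$$

Since $(-\nabla^2+\omega)\psi a=\psi(L+v)a$, we have exactly $Q=\langle1+\eta|e^{-L-v}|1+\eta\rangle$. Using $L1=0$ and expanding to second order in $v$ and $\eta$, we obtain

$$\int(\phi-\omega\phi)-Q=\int|\nabla\psi|^2-2\int(\psi-\phi)-\tfrac12\langle v|g_D(L)|v\rangle+2\langle v|h(L)|\eta\rangle-\langle\eta|e^{-L}|\eta\rangle.\tag{6}$$

Here $g_D(x)=2(x-1+e^{-x})/x^2$ is the Debye function and $h(x)=(1-e^{-x})/x$.

The gradient terms and the interactions form the ground state functional $F_0$. Its interface has the profile $\phi_A=1/(1+e^{2(z-l)/w})$ and the tension $\sigma_0=1/w$ [14]. Because $V\ge0$, its minimum for a wall in the A phase is pure A.

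The source $\phi\eta=\psi-\phi$ in (6) is confined to layers of width $O(w)$ at the boundaries of each domain. Its weights at the interface and at the wall are

$$\Delta_I=w\int_0^1\frac{d\psi}{1+\psi}=w\ln2,\qquad\Delta_W=\int_0^d dz\,(\sqrt{\phi_0}-\phi_0)\ge0.\tag{7}$$

Both are $O(w)$, which makes the expansion controlled.

The operator $L$ generates free diffusion inside the domain. Outside it, a drift of strength $O(1/w)$ returns the walker. On the coil scale, $L$ thus becomes $-\nabla^2$ with reflecting boundaries, and $\eta$ becomes a surface source of strength $\Delta_W$ or $\Delta_I$.

Extremizing (6) gives $v=2h(L)g_D(L)^{-1}\eta=[1+f(L)]\eta$. The three quadratic terms then add up to $\langle\eta|f(L)|\eta\rangle$, where

$$f(x)=\frac{2h^2}{g_D}-e^{-x}=\frac{2}{g_D(x)}-1-x=\frac{1-(1+x)e^{-x}}{x-1+e^{-x}} .\tag{8}$$

This is Semenov's kernel [5,7]. It behaves like $1-x/3$ for small $x$ and like $1/x$ for large $x$. For fixed positions of the boundaries we arrive at

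$$F=F_0-2\sum_\alpha\oint_{\partial\alpha}\Delta\,dS+\sum_\alpha\langle\eta|f(-\nabla^2)|\eta\rangle_\alpha+O(w^3),\tag{9}$$

where the sums run over the two domains. The three terms are of order $w^{-1}$, $w$ and $w^2$. The remainder has three sources; we do not track logarithmic factors.

1. **Higher terms in (6).** The field $v$ is $O(1)$ in the boundary layers and $O(w)$ elsewhere. Each further factor of $v$ costs its integral, which is $O(w)$, because the $s^{-1/2}$ singularity of the propagator normal to the layers is integrable.
2. **The sharp boundary limit.** The relevant kernels are Lipschitz on the coil scale. Moving a source by $O(w)$ changes the quadratic term by $O(w^3)$.
3. **Relaxation of the profiles.** Our trial solution violates (5) inside the layers, by $O(1)$ in the fields and $O(w^2)$ in the densities. The density response on the scale $w$ is $O(w^2)$. Since $F$ is stationary, the error is $O(w^2)$ per volume over a width $w$.

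We omit terms which are exponentially small in $X$ or in $l/w$. For thin layers the propagator is of order $1/l$, so the expansion parameter becomes $w/l$. Equation (9) therefore applies for $l\gg w\ln X$.

## 4 Results

### 4.1 The tail of the interface potential at arbitrary segregation

We first linearize (5) around the A-rich bulk phase, without assuming that $X$ is large. A perturbation $\propto e^{-\kappa z}$ obeys $\delta\phi_\alpha=-\phi_\alpha g_D(-\kappa^2)\delta\omega_\alpha$. Incompressibility and the relation $\delta\omega_A-\delta\omega_B=-2X\delta\phi_A$ give

$$g_D\,(\phi_A\delta\omega_A+\phi_B\delta\omega_B)=0,\qquad(1-2X\phi_A\phi_B\,g_D)(\delta\omega_A-\delta\omega_B)=0.\tag{10}$$

There are two families of solutions.

**Composition modes** are the poles of the structure factor. Parametrize the binodal by $t=\ln(\phi_A/\phi_B)$, so that $X=t\coth(t/2)$. These modes then satisfy $g_D(-\kappa^2)=\sinh t/t$. The slowest one, $\kappa_0$, is real and increases with $X$ (see Appendix).

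**Pressure modes** have $\delta\omega_A=\delta\omega_B=\delta p$ and $g_D(-\kappa^2)=0$, i.e. $e^{\kappa^2}=1+\kappa^2$ with $\kappa\neq0$. They leave both densities unchanged but modulate the chain ends. They are zeros, not poles, of the structure factor. They come in complex conjugate pairs which do not depend on $X$:

$$\kappa_1=2.2178+1.6822i,\quad\kappa_2=2.8980+2.3946i,\quad\kappa_3=3.4260+2.9515i,\ \dots\tag{11}$$

The pair $\kappa_1,\bar\kappa_1$ is the slowest of all modes once $\kappa_0>{\rm Re}\,\kappa_1$. This means $\sinh t/t>g_D(-4.9186)=10.821$, or $t>4.601$, or

$$\chi N>4.694 .\tag{12}$$

A mode without composition can nevertheless transmit a force. Write $\bar q(s)=q(1-s)$, use primes for $\partial_z$, and consider the normal pressure

$$P=\sum_\alpha\Big\{\int_0^1ds\,(\bar q_\alpha'q_\alpha'-\bar q_\alpha\partial_sq_\alpha)+q_\alpha(z,1)\Big\}-X\phi_A\phi_B .\tag{13}$$

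Differentiate, integrate by parts in $s$, and use the diffusion equation. This gives $P'=\sum_\alpha\omega_\alpha\phi_\alpha'-X(\phi_A\phi_B)'$, which vanishes for $z>d$ by (5).

We hold the interface at $l$ by a constraint, whose Lagrange multiplier is a localized potential $\Lambda(z-l)$ acting on A. Then $P'=\Lambda\phi_A'$ and $g'(l)=\int dz\,\Lambda\phi_A'$. Hence $-g'(l)=P-P_{\rm bulk}$, with $P$ evaluated anywhere inside the layer.

Now put $q_\alpha=e^{-s\omega_\alpha^{b}}(1+u_\alpha)$, where $b$ denotes bulk values. All linear terms cancel, and exactly

$$-g'(l)=\sum_\alpha\phi_\alpha^b\int_0^1ds\,(\bar u_\alpha'u_\alpha'-\bar u_\alpha\partial_su_\alpha)+X(\delta\phi_A)^2.\tag{14}$$

In the middle of a thick layer the linearized equations hold. Under condition (12) the leading perturbation is

$$\delta p=2\,{\rm Re}\,[a_We^{-\kappa_1z}+a_Ie^{-\kappa_1(l-z)}],$$

where $a_W$ and $a_I$ are the tail amplitudes of the isolated wall and of the free interface. Each exponential contributes to $u_\alpha$ with the factor $-m(s)$, where $m(s)=(e^{\kappa_1^2s}-1)/\kappa_1^2$.

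The root condition implies

$$\kappa_1^2\int_0^1ds\,m(1-s)\,m(s)=\int_0^1ds\,m(1-s)\,\partial_sm(s)=1 .$$

Only products independent of $z$ survive in (14). They sum to $-8\,{\rm Re}(a_Wa_Ie^{-\kappa_1l})$, so that

$$g(l)\simeq-8\,{\rm Re}\left(\frac{a_Wa_I}{\kappa_1}e^{-\kappa_1l}\right).\tag{15}$$

This function changes sign infinitely often. For $\chi N>4.694$, complete wetting is therefore impossible unless the complex number $a_Wa_I$ vanishes. We now calculate the amplitudes, and the entire potential, at strong segregation.

### 4.2 The interface potential at strong segregation

Expanding in the modes $\cos(n\pi z/l)$ of the layer, we find for the A domain

$$\langle\eta|f|\eta\rangle=\frac1l\sum_{n=-\infty}^\infty f\!\left(\frac{\pi^2n^2}{l^2}\right)[\Delta_W+(-1)^n\Delta_I]^2 .\tag{16}$$

For $l\to\infty$ this tends to $2f_0(\Delta_W^2+\Delta_I^2)$, where $f_0=\pi^{-1}\int_0^\infty dk\,f(k^2)=0.616$. Adding the B side of the interface gives

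$$\sigma_{AB}=\sqrt X\left[1-\frac{4\ln2}{X}+\frac{c}{X^{3/2}}+O(X^{-2})\right],\qquad c=4f_0\ln^22=1.18.\tag{17}$$

The potential $g(l)$ is the difference between (16) and its limit. To sum it, write $f(L)$ as a Cauchy integral over the resolvent of $L$. By (8), the poles of $f$ lie at $x=-\kappa_j^2$, with residues $-\kappa_j^2$, and at the conjugate points. Define

$$E(\kappa)=\langle\eta|(-\nabla^2+\kappa^2)^{-1}|\eta\rangle .$$

Its $l$-dependent part decays exponentially in $\kappa l$, so we can close the contour around the poles (see Appendix):

$$\langle\eta|f|\eta\rangle-\langle\eta|f|\eta\rangle_{l=\infty}=-2\,{\rm Re}\sum_{j\ge1}\kappa_j^2\,[E(\kappa_j)-E_{l=\infty}(\kappa_j)].\tag{18}$$

For a flat layer $E=\Delta_WG_0(0)+\Delta_IG_0(l)$. Here $G_0''=\kappa^2G_0$, $G_0'(0)=-\Delta_W$ and $G_0'(l)=\Delta_I$, so

$$G_0(z)=\frac{\Delta_W\cosh\kappa(l-z)+\Delta_I\cosh\kappa z}{\kappa\sinh\kappa l}.\tag{19}$$

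This yields our central result:

$$\boxed{\,g(l)=-2\,{\rm Re}\sum_{j\ge1}\kappa_j\,\frac{2\Delta_W\Delta_I+(\Delta_W^2+\Delta_I^2)e^{-\kappa_jl}}{\sinh\kappa_jl}+O(w^3)\,}\tag{20}$$

The wall enters only through the length $\Delta_W$. The strength of its attraction has dropped out.

For thin layers the term $n=0$ of (16) dominates, and we recover the repulsion of Ref. [5]:

$$g(l)\simeq\frac{\Delta^2}{l},\qquad\Delta=\Delta_W+\Delta_I\qquad(w\ln X\ll l\ll1).\tag{21}$$

For thick layers (20) becomes

$$g\simeq-8\Delta_W\Delta_I\,{\rm Re}(\kappa_1e^{-\kappa_1l})\quad(\Delta_W>0),\qquad g\simeq-4\Delta_I^2\,{\rm Re}(\kappa_1e^{-2\kappa_1l})\quad(\Delta_W=0).$$

We can check this against the first integral. The same pole expansion, applied to $v=f(-\nabla^2)\eta$ away from a single boundary, gives $a_W=-\kappa_1\Delta_W$ and $a_I=-\kappa_1\Delta_I$. Inserting these into (15) reproduces the tail for $\Delta_W>0$.

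### 4.3 The transition in the semi-infinite system

Since $\Delta_I\ne0$, the $O(w^2)$ term of (20) oscillates at large $l$ for every value of $\Delta_W$. Choose a fixed $l$ at which it is negative. The remainder is of higher order, so $g(l)<0$ for all sufficiently large $X$. Thus **no attractive short range wall is completely wet at strong segregation.**

The leading term diverges for $l\to0$ and vanishes for $l\to\infty$. Its global minimum $g_{\min}=-\gamma w^2$ therefore lies at a finite thickness $l^*$. The numbers $\gamma>0$ and $l^*$ depend only on $\Delta_W/\Delta_I$. When this layer is the stable state, the Young equation gives $\cos\Theta=1+g_{\min}/\sigma_{AB}$, or

$$\Theta\simeq\sqrt{2\gamma}\,(\chi N)^{-3/4}.\tag{22}$$

The first few terms of (20) give the following values.

| Wall | $l^*/R_g$ | $\gamma$ | $\Theta\,(\chi N)^{3/4}$ |
|---|---|---|---|
| $\Delta_W=0$ | 1.8 | $1.1\times10^{-3}$ | 0.048 |
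| $\Delta_W=\Delta_I$ | 3.5 | $2.3\times10^{-3}$ | 0.068 |

To locate the transition we must also control the competing dry state, which Ref. [1] approximates by pure B. Define

$$U=\int dz\,V\phi_0,\qquad M(z)=\frac1U\int_0^z dz'\,V\phi_0 .$$

For the rest of Sec. 4.3, and wherever the dry state appears below, we assume $M\le\phi_0^{3/2}$, with strict inequality on some interval.

This holds for every $V$ at a reflecting wall. It also holds for a square well with $\phi_0=\sin^2\tau$, where $\tau=\pi z/2d$. In that case $\phi_0^{3/2}-M$ vanishes at both ends, and its $\tau$-derivative $\sin^2\tau\,(3\cos\tau-4/\pi)$ changes sign once, from positive to negative.

Put $\phi_A=\phi_0\rho$ with $\rho=\sin^2\theta$ and $\rho(\infty)=0$, as in [4]. Completing the square and integrating by parts, we find

$$\begin{aligned}F_0-F_0^{\rm dry}&=\int dz\,[\phi_0\theta'^2+X\phi_0^2\rho(1-\rho)-2V\phi_0\rho]\\&\ge\sigma_0\int dz\,(\phi_0^{3/2}|\rho'|+M\rho')+(\sigma_0-2U)\int dz\,M'\rho .\end{aligned}\tag{23}$$

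The first integral in the second line is non-negative, and the second lies between 0 and 1. Hence no profile lies below both the dry value 0 and the value $\sigma_0-2U$ of a thick layer.

At $2U=\sigma_0$, equality requires $|\theta'|=\sqrt{X\phi_0}\sin\theta\cos\theta$ everywhere and $\rho'=0$ on an interval. This forces $\rho\equiv0$. The two states are therefore separated by a barrier of order $\sigma_0$.

The same argument, applied to the quadratic part of (23), shows that the dry state is strictly stable. Its lowest eigenvalue is positive and of order $X$, so its content of A is exponentially small. It then has the same conformational free energy as the pure A state at the wall, and lies above that state by $2U$.

The transition thus occurs at $2U=\sigma_{AB}+g_{\min}$. Inserting (17) and restoring units gives

$$\chi_t=\chi_0+\frac{8\ln2}{N}-\frac{2(c-\gamma)}{\sqrt{\chi_0}\,N^{3/2}}+O(N^{-2}),\qquad\chi_0=24\left(\frac{\epsilon_wd}{b}\right)^2 .\tag{24}$$

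For a general wall, $\epsilon_wd$ stands for the integrated interaction $UR_g/N$. This confirms (1) and extends it by one order. However, the layer jumps to the finite thickness $l^*$ rather than to infinity.

### 4.4 Prewetting

Let $S=2U-\sigma_{AB}$. Off coexistence, the dry state and the layer coexist when

$$S=\min_l\,[g(l)+\mu l].$$

The line starts at $S=g_{\min}$. If the minimum is unique, it does so with finite slope, $\mu\simeq(S-g_{\min})/l^*$. The logarithmic factor familiar from short range wetting [2] is absent.

Further out, (21) applies and gives $l=\Delta/\sqrt\mu$ and $S=2\Delta\sqrt\mu$. With $S\simeq w(X_t-X)/2$, where $X_t=\chi_tN$, we obtain

$$\mu_{\rm pre}\simeq\left[\frac{w\,(X_t-X)}{4\Delta}\right]^2\qquad\left(X^{-1}\ll\mu\ll\ln^{-2}X\right).\tag{25}$$

For a reflecting wall this reads $\mu_{\rm pre}\simeq[(\chi_t-\chi)N/(4\ln2)]^2$.

### 4.5 Dependence on the film width: Kelvin equation

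In the regime (21) we have $g=\mu l$, and (3) becomes

$$\mu\simeq\frac{2\sigma_{AB}}{D-4l},\qquad l\simeq\Delta\sqrt{\frac{D}{2\sigma_{AB}}}\qquad\left(X^{1/2}\ln^2X\ll D\ll X^{3/2}\right).\tag{26}$$

The layers grow like $\sqrt D$, and the relative correction to the Kelvin equation is proportional to $D^{-1/2}$.

For $D\to\infty$ the layers saturate. At a unique nondegenerate minimum, $\min_l(g+\mu l)=g_{\min}+\mu l^*+O(\mu^2)$, and hence

$$\mu\,(D-2l^*)=2\sigma_{AB}\cos\Theta+O(D^{-2}).\tag{27}$$

No term $\ln D/D$ appears in either regime.

The thin film triple point found in [1] is the intersection of (25) and (26). In the same range of $D$ it lies at

$$X_t-X_{\rm triple}\simeq\frac{4\Delta}{w}\sqrt{\frac{2}{wD}} .\tag{28}$$

### 4.6 Interfacial fluctuations

Equation (9) also holds for a corrugated interface $z=l+\zeta$ with lateral wave number $k=O(1)$. Its first two terms, and the contribution of the B domain, do not depend on $l$. For the A domain we use the variational form

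$$E=\max_G\Big\{2\oint\Delta\,G\,dS-\int d\mathbf r\,(|\nabla G|^2+\kappa^2G^2)\Big\}$$

for real $\kappa$, and continue analytically. Put $G=G_0+G_1$ with $G_1\propto\cosh\kappa_kz$ and $\kappa_k^2=\kappa^2+k^2$. The laterally averaged terms of second order are

$$(k^2-\kappa^2)\Delta_IG_0(l)\,\zeta^2-2\kappa^2G_0(l)\,\zeta\,G_1(l)-\kappa_k\tanh(\kappa_kl)\,G_1(l)^2 .$$

The term in $k^2$ comes from the area element, and the two terms in $\kappa^2$ from the displacement of the boundary. Maximizing over $G_1(l)$ gives

$$\frac{\delta E}{\overline{\zeta^2}}=\kappa^2Y^2\,\frac{\coth\kappa_kl}{\kappa_k}+(k^2-\kappa^2)\frac{Y\Delta_I}{\kappa},\qquad Y=\frac{\Delta_W+\Delta_I\cosh\kappa l}{\sinh\kappa l}.\tag{29}$$

At $k=0$ this equals $\tfrac12\partial_l^2E$, as it must.

Inserting (29) into (18) gives the $l$-dependent part $\tfrac12K(k,l)\overline{\zeta^2}$ of the capillary Hamiltonian. The coefficient of $k^2$ in $K$ is the position dependent tension:

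$$\sigma(l)-\sigma_{AB}=2\,{\rm Re}\sum_{j\ge1}\kappa_j\left\{(Y_j-\Delta_I)^2+Y_j^2\left[\coth\kappa_jl-1+\frac{\kappa_jl}{\sinh^2\kappa_jl}\right]\right\}.\tag{30}$$

For thick layers the leading term is

$$4\,{\rm Re}\,\big\{\kappa_1[2\Delta_W^2+\Delta_I^2(1+2\kappa_1l)]e^{-2\kappa_1l}\big\}.$$

It has the form $le^{-\lambda l}$ of Refs. [1,13], but with a complex $\lambda$.

For thin layers the limit must be taken in the Cauchy integral, not term by term. Equation (29) tends to $\Delta^2/[l^3(k^2+\kappa^2)]$, which is the resolvent at the eigenvalue $k^2$. Therefore

$$K(k,l)\simeq\frac{2\Delta^2}{l^3}f(k^2)=g''(l)\,f(k^2).\tag{31}$$

The restoring force of the wall thus weakens for wavelengths below the coil size. Using $f\simeq1-k^2/3$ and restoring units, we find

$$\sigma(l)-\sigma_{AB}\simeq-\frac{k_BT\,\Phi\,b^2\Delta^2}{9\,l^3},\qquad\Delta=\frac{b\ln2}{\sqrt{6\chi}}+\Delta_W .\tag{32}$$

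This correction applies for $kR_g\ll1$. It is negative and algebraic. Although it originates from chain ends, it does not depend on the chain length.

## 5 Summary and discussion

We have derived the potential between a selective wall and the AB interface within SCF theory. Beyond $\chi N=4.694$ its slowest mode is set by a complex zero of the Debye function. At strong segregation the layer is bound at a finite thickness, so the first order transition of Müller and Binder is a thin–thick transition. Equations (20)–(32) replace the fitted exponentials by explicit laws.

These findings are compatible with the data of Ref. [1]. The thickness dependence was measured there at $\chi N\approx3.4$, where composition modes dominate. The transition was found at $\chi N\approx10$–$12$, where (22) suggests an angle below one degree. So shallow a minimum is easily missed. Three limitations remain.

**A)** We have established that the oscillation is present for large $\chi N$. Between $4.694$ and that regime, the absence of complete wetting is conditional on $a_Wa_I\ne0$. A failure would require two real conditions to be met at once, but we have not excluded it. The power laws (25), (26) and (32) need a wide separation between $w$ and $R_g$, which short chains do not provide.

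**B)** Our results concern mean field theory, which describes the limit of infinite chain overlap at fixed $\chi N$. At finite overlap, capillary waves and fluctuation induced forces [15] compete with the weak minimum. We have not treated them.

**C)** The minimum requires short range forces and nearly monodisperse chains. Dispersion forces dominate at large $l$. For the most probable length distribution the averaged Debye function has no zeros, so the pressure modes disappear.

## Appendix: Roots and contour deformation

**Pressure modes.** Let $y=\kappa^2=\alpha+i\beta\ne0$ solve $e^y=1+y$. There is no real solution, and by symmetry we take $\beta>0$. The equation states that $\int_0^1e^{sy}ds=1$. This is impossible for $\alpha\le0$, where the modulus of the integral is less than one.

Thus $1+y$ lies in the first quadrant, and $y={\rm Ln}(1+y)+2\pi ij$ with an integer $j\ge0$. For $j=0$ we would have $1+\alpha=\beta\cot\beta<1$, a contradiction. For each $j\ge1$ the right hand side is a contraction of the half strip

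$$\alpha\ge0,\qquad2\pi j\le\beta\le2\pi j+\pi/2,$$

because its derivative has modulus at most $1/2\pi$. There is therefore exactly one root for each $j\ge1$, and iteration yields (11).

Since $\beta^2=e^{2\alpha}-(1+\alpha)^2$ increases with $\alpha$, the quantity $({\rm Re}\,\kappa_j)^2=(|y|+\alpha)/2$ increases with $j$. It grows like $\pi j$, so the sums (20) and (30) converge for every $l>0$.

**Composition modes.** The function $g_D(-y)=2\int_0^1ds\,(1-s)e^{sy}$ increases along the real axis and equals one at $y=0$. Hence $g_D(-y)=\sinh t/t$ has one real root $\kappa_0^2>0$, which increases with $t$ and therefore with $X$. For any other root, $|g_D(-y)|\le g_D(-{\rm Re}\,y)$ implies ${\rm Re}\,y\ge\kappa_0^2$, and so ${\rm Re}\,\kappa>\kappa_0$.

**Equation (18).** We start from

$$f(L)=\frac1{2\pi i}\oint dx\,f(x)(x-L)^{-1},$$

taken along the rays $\arg x=\pm\pi/4$, joined by a small arc to the left of the origin. Outside this contour, $\kappa=\sqrt{-x}$ satisfies ${\rm Re}\,\kappa\ge|\kappa|\cos(3\pi/8)$. Thus $E-E_{l=\infty}$ is analytic there and decays exponentially.

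On the circles $|x|=(2j+1)\pi$, the terms $e^{-x}$ and $x$ have comparable moduli only where the first is nearly real and the second nearly imaginary. Hence $|x-1+e^{-x}|\ge{\rm const}\,|x|$ and $f=O(|x|)$, so the closing arcs do not contribute. At a pole the denominator $x-1+e^{-x}$ has the derivative $1-e^{-x}=x$. By (8) the residue of $f$ is $x^2/x=-\kappa_j^2$, which gives (18).
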